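\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\err}{err}

\title{Optimal Rates for Robust $1$-Bit Compressed Sensing\\ via Hinge Loss Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a unit vector in a convex set from $m$ noisy $1$-bit Gaussian measurements. For hinge loss minimization, Genzel and Stollenwerk proved the error rate $m^{-1/2}$ in subsets of the unit ball and $m^{-1/4}$ in general convex sets. We show that the sharp noiseless rate of their estimator, suitably scaled, is $(d/m)^{2/3}$, where $d$ is the effective dimension. Adding a small linear term to the loss removes this barrier. The resulting convex program reaches accuracy $t$ from $m\gtrsim\lambda^{-2}(q+t)t^{-2}d$ measurements, where $\lambda$ is the correlation parameter of the quantizer and $q$ is its flip probability. This holds for every convex set and every quantizer with $\lambda>0$, involves no logarithmic factor, and tolerates adversarial bit flips. A linear programming variant is minimax optimal for sparse and for $\ell^1$-bounded signals at every level of additive Gaussian noise. In the noiseless case, the linear program of Plan and Vershynin turns out to recover a fixed $s$-sparse signal with error $O(s\log(en/s)/m)$, and all $s$-sparse signals to accuracy $t$ from $O(t^{-1}s\log(en/(st)))$ measurements. For Gaussian measurements, we prove that no decoder improves the order of either bound.

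\medskip\noindent\textbf{Key words.} $1$-bit compressed sensing, hinge loss, linear programming, Gaussian width, minimax rates
\end{abstract}

\section{Introduction}

The task of \emph{$1$-bit compressed sensing} \cite{BB08} is to estimate a structured signal $x_0\in\Sph^{n-1}$ from binary observations
\begin{equation}\label{eq:model}
y_i=f_i(\ip{a_i}{x_0})\in\{-1,+1\},\qquad i=1,\dots,m.
\end{equation}
Here the $a_i$ are known Gaussian vectors and the $f_i$ are noisy versions of the sign function. Structure is expressed by a convex \emph{signal set} $K\ni x_0$. Genzel and Stollenwerk \cite{GS20} analyzed the \emph{hinge loss estimator} with scale $\mu>0$,
\begin{equation}\label{eq:H}\tag{$\mathrm H_{\mu K}$}
\min_x\ \frac1m\sum_{i=1}^m[1-y_i\ip{a_i}{x}]_+\quad\text{subject to}\quad x\in\mu K.
\end{equation}
In terms of the effective dimension $d$ of $K$ at $x_0$, they obtained the error rate $(d/m)^{1/2}$ when $K$ lies in the unit ball. For general convex sets and noiseless measurements they obtained $(d/m)^{1/4}$, or $(d/m)^{1/2}$ times an additional geometric factor.

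For noiseless sparse recovery, non-convex iterative methods have since been shown to reach the rate $1/m$ up to logarithmic factors \cite{FJPY22,MM24a,CY24}. To our knowledge, the best exponent proved for a convex program in this problem is still $1/2$. This raises two questions:
\begin{quote}\itshape
What is the true error rate of hinge loss minimization? Can a convex program of this type be information-theoretically optimal?
\end{quote}

\subsection{Main Contributions and Overview}

We answer both questions. Let $\lambda$ be the correlation between $y_i$ and $\ip{a_i}{x_0}$, and let $q$ be the probability that their signs differ.

\begin{theorem}[Informal]
Let $K$ be a compact convex set containing $0$ and $x_0$. The following holds with high probability.
\begin{enumerate}
\item[(i)] For noiseless measurements and a suitable scale $\mu$, every normalized minimizer of \eqref{eq:H} has error $O((d/m)^{2/3})$. The exponent $2/3$ cannot be improved.
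\item[(ii)] For every quantizer with $\lambda>0$, every minimizer $\hat x$ of a leaky hinge loss over $K\cap B_2^n$ satisfies
\[
\|\hat x-x_0\|_2\lesssim\frac1\lambda\sqrt{\frac{qd}{m}}+\frac{d}{\lambda^2m}.
\]
For additive Gaussian noise of any level, including zero, no estimator has a better guarantee of this form.
\end{enumerate}
\end{theorem}

The table lists the number of noiseless measurements that suffices for accuracy $t$.
\begin{center}\small
\begin{tabular}{lll}
Setting & Previously & This paper\\\hline
\eqref{eq:H}, $K\subset B_2^n$ & $t^{-2}d$ \cite{GS20} & $t^{-3/2}d$ (sharp)\\
\eqref{eq:H}, general $K$, $\mu\asymp1/t$ & $t^{-4}d$ \cite{GS20} & $t^{-3}d$\\
\eqref{eq:H}, general $K$, best $\mu$ & $t^{-4}d$ \cite{GS20} & $t^{-3/2}d$ (sharp)\\
Convex program, one sparse signal & $t^{-2}s\log\frac{en}s$ \cite{PV16} & $t^{-1}s\log\frac{en}s$ (optimal)\\
Efficient decoder, all sparse signals & $t^{-1}s\log\frac{en}{st}\sqrt{\log\frac1t}$ \cite{MM24a} & $t^{-1}s\log\frac{en}{st}$ (optimal)
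\end{tabular}
\end{center}

Section~\ref{sec:main} contains the precise upper and lower bounds. Section~\ref{sec:appl} specializes them to sparse signals and standard noise models. Earlier work is discussed in Section~\ref{sec:lit} and open issues in Section~\ref{sec:concl}. The proofs are given in Section~\ref{sec:proofs}.

\subsection{Notation}

We write $[s]_+=\max\{s,0\}$, and $B_p^n$ for the unit ball of $\ell^p$. The letters $c,C$ denote positive numerical constants, which are also hidden in $\lesssim$, $\gtrsim$ and $\asymp$. In a hypothesis, $m\gtrsim M$ means $m\ge CM$ for a sufficiently large $C$. The orthogonal projection onto $x_0^\perp$ is $P$. A vector $h$ is always decomposed as
\[
h=\theta x_0+v,\qquad\theta=\ip{h}{x_0},\quad v=Ph.
\]
The recovery error of $x\ne0$ is $\err(x)=\big\|x_0-x/\|x\|_2\big\|_2$. By elementary geometry,
\[
\frac{\|Px\|_2}{\|x\|_2}\le\err(x)\le2\|x-x_0\|_2,\qquad \err(x_0+h)\le\frac{\|v\|_2}{1+\theta}\quad\text{if }\theta>-1.
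\]

\section{Main Results}\label{sec:main}

\subsection{Model Setup and Gaussian Width}

The following model, taken from \cite{GS20}, is in force throughout.

\begin{assumption}[Measurement Model]
The signal $x_0\in\Sph^{n-1}$ is fixed. In \eqref{eq:model}, the $a_i$ are independent standard Gaussian vectors. The $f_i$ are independent copies of a random function $f\colon\R\to\{-1,+1\}$ and are independent of the $a_i$. For $g\sim\mathcal N(0,1)$ independent of $f$, put
\[
X=f(g)g,\qquad\lambda=\E X,\qquad q=\Prob(X<0).
\]
We assume that $\lambda>0$.
\end{assumption}

The \emph{noiseless} case is $f=\sign$, where $\lambda=\sqrt{2/\pi}$ and $q=0$. A \emph{$\beta$-corruption} of $y$ is any $\tilde y\in\{-1,+1\}^m$ that differs from $y$ in at most $\beta m$ entries. It may depend on the signal and on all the data.

The \emph{Gaussian width} of a set is $w(T)=\E\sup_{h\in T}\ip{a_1}{h}$. The \emph{local effective dimension} of a convex set $K\ni x_0$ at scale $t>0$ is
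\[
d_t(K-x_0)=t^{-2}\,w\big((K-x_0)\cap tB_2^n\big)^2.
\]
It is non-increasing in $t$ and at most $t^{-2}w(K)^2$. Its limit as $t\to0$ is the \emph{conic effective dimension} $d_0(K-x_0)$. We fix a failure probability $\eta\in(0,\frac12)$ and abbreviate
\[
D_t(K)=\max\{d_t(K-x_0),\log(1/\eta)\}.
\]

\subsection{Optimal Recovery in the Unit Ball}

After the substitution $x\mapsto\mu x$, the program \eqref{eq:H} uses the loss $s\mapsto[\mu^{-1}-s]_+$ on $K$. We set the margin $\mu^{-1}$ to zero and add a \emph{leak} $\kappa>0$:
\begin{equation}\label{eq:L}\tag{$\mathrm L_{\kappa,K}$}
\min_x\ \frac1m\sum_{i=1}^m\Big([-\tilde y_i\ip{a_i}{x}]_+-\kappa\,\tilde y_i\ip{a_i}{x}\Big)\quad\text{subject to}\quad x\in K\cap B_2^n.
\end{equation}
This is a pinball loss, whose use in $1$-bit compressed sensing was proposed in \cite{HSYS18}. Since $\|x_0\|_2=1$, intersecting with $B_2^n$ imposes no condition on $K$.

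\begin{theorem}[Leaky Hinge Loss]\label{thm:leaky}
Let $K\ni x_0$ be convex, $t\in(0,1]$ and $\kappa=6\sqrt{q+t}/\lambda$. Assume that
\begin{equation}\label{eq:main}
m\gtrsim\frac{q+t}{\lambda^2t^2}\,D_t(K)\qquad\text{and}\qquad\beta\sqrt{\log(e/\beta)}\le c\lambda t.
\end{equation}
Then, with probability at least $1-\eta$, for every $\beta$-corruption $\tilde y$, every minimizer $\hat x$ of \eqref{eq:L} satisfies $\|\hat x-x_0\|_2\le t$.
\end{theorem}

Compared with \cite[Thm.~2.10]{GS20}, the sample size gains the factor $q+t$, and the factor $\sqrt{\log(1/\lambda)}$ disappears from the error. Their second correlation condition, \eqref{eq:C2} below, is not needed, and adversarial flips are allowed. The proof remains valid if $\lambda$ is replaced by a positive lower bound and $q$ by an upper bound in $[0,1]$. Thus only the order of magnitude of $\kappa$ matters.

The intuition behind the leak is as follows. A hinge loss with small margin hardly penalizes shrinking $x_0$. But a shrunken copy of $x_0$ is typically an interior point of $K$, where the constraint is of little help. The leak keeps the minimizer near the sphere without increasing the order of the noise.

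\subsection{Optimal Recovery Without the Unit Ball}

If the structure is described by a norm $\|\cdot\|$, the leak and the Euclidean constraint can be replaced by one linear equation:
\begin{equation}\label{eq:N}\tag{$\mathrm N_\gamma$}
\min_x\ \frac1m\sum_{i=1}^m[-\tilde y_i\ip{a_i}{x}]_++\gamma\|x\|\quad\text{subject to}\quad\frac1m\sum_{i=1}^m\tilde y_i\ip{a_i}{x}=1.
\end{equation}
For noiseless data we also consider the parameter-free version
\begin{equation}\label{eq:N0}\tag{$\mathrm N_0$}
\min_x\ \|x\|\quad\text{subject to}\quad y_i\ip{a_i}{x}\ge0\ \text{ for all }i,\qquad\frac1m\sum_{i=1}^my_i\ip{a_i}{x}=1.
\end{equation}
For the $\ell^1$-norm both are linear programs, and \eqref{eq:N0} is the one introduced by Plan and Vershynin \cite{PV13a}. Put
\[
K_\delta=\{x:\|x\|\le\|x_0\|+\delta\},\qquad\delta_t=\|x_0\|-\min_{\|h\|_2\le t}\|x_0+h\|.
\]

\begin{theorem}[Normalized Hinge Loss]\label{thm:norm}
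Let $t\in(0,1]$. Each of the following holds with probability at least $1-\eta$.
\begin{enumerate}
\item[(i)] Let $\delta\ge\delta_t$ and $\gamma=t^2/(2000\delta)$, and assume \eqref{eq:main} for $K=K_\delta$. Then for every $\beta$-corruption, every minimizer of \eqref{eq:N} satisfies $\err(\hat x)\le2t$.
\item[(ii)] If $f=\sign$ and $m\gtrsim t^{-1}D_t(K_0)$, then every minimizer of \eqref{eq:N0} satisfies $\err(\hat x)\le2t$.
\end{enumerate}
\end{theorem}

The enlargement of $K_0$ is harmless: averaging with the minimizer in the definition of $\delta_t$ shows that $d_t(K_{\delta_t}-x_0)\le4d_t(K_0-x_0)$.

\subsection{The Plain Hinge Loss in General Convex Sets}

We return to the unmodified estimator \eqref{eq:H}. Its best scale depends on how far $K$ extends beyond $x_0$ inside a thin tube. For $t\in(0,1]$ define
\[
r_0=\max\{\ip{x-x_0}{x_0}:x\in K,\ \|Px\|_2\le t\},\qquad r=\min\{1,\max\{t,r_0\}\}.
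\]
Thus $t\le r\le1$, and $r=t$ whenever $K\subset B_2^n$.

\begin{theorem}[Plain Hinge Loss, Noiseless Case]\label{thm:plain}
There is a numerical constant $L\ge1$ with the following property. Let $f=\sign$, let $K\ni x_0$ be compact and convex, and let $t\in(0,1]$. Assume one of the following:
\begin{enumerate}
\item[(i)] $0\in K$, $\ \mu=L\sqrt r/t$, and $m\gtrsim t^{-1}r^{-1/2}D_t(K)$. In particular, $m\gtrsim t^{-3/2}D_t(K)$ suffices.
\item[(ii)] $\mu=L/t$ and $m\gtrsim t^{-1}\max\big\{\min\{n,\ t^{-2}d_1(K-x_0)\},\ \log(1/\eta)\big\}$.
\end{enumerate}
Then, with probability at least $1-\eta$, every minimizer of \eqref{eq:H} satisfies $\err(\hat x)\le2t$.
\end{theorem}

\begin{remark}
Since $d_1(K-x_0)\le\min\{d_0(K-x_0),w(K)^2\}$, part (ii) replaces $\mu^4$ by $\mu^3$ in both versions of \cite[Thm.~2.15]{GS20}. If $0\in K$, it also improves \cite[Thm.~2.17]{GS20}, which requires $\mu\gtrsim t_0$ and $m\gtrsim\mu^2t_0^2\,d_0(K-x_0)$ for a geometric parameter $t_0\ge1$. Indeed, by the definition of $t_0$ given there, the unit disc in $(\mu-2t_0)x_0+x_0^\perp$ misses the boundary of $\mu K$ and therefore lies in $\mu K$. This forces $t_0^2\,d_0(K-x_0)\gtrsim n-1$. So that theorem needs $m\gtrsim\mu^2(n-1)$, whereas (ii) needs only $m\gtrsim\mu\max\{n,\log(1/\eta)\}$.
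\end{remark}

Treating noise and general convex sets together was left open in \cite[Sec.~5]{GS20}. Theorem~\ref{thm:leaky} does this with a modified loss. The next result does it for the original one, under the correlation condition of \cite{GS20}:
\begin{equation}\label{eq:C2}
\E\big[f(g)\sign(g)\,\big|\,|g|\big]\ge0\quad\text{almost surely}.
\end{equation}

\begin{theorem}[Plain Hinge Loss, Noisy Case]\label{thm:noisy}
Assume $q>0$ and \eqref{eq:C2}. Then $s\mapsto\E[1-sX]_+$ has a unique minimizer $\mu$ on $(0,\infty)$. Let $K\ni x_0$ be convex, let $0<t\le\frac12\min\{\mu,1/\mu\}$, and assume that $m\gtrsim\lambda^{-2}(1+\mu)t^{-2}D_t(K)$. Then, with probability at least $1-\eta$, every minimizer of \eqref{eq:H} satisfies $\err(\hat x)\le2t$.
\end{theorem}

This covers every convex constraint set that contains $\mu x_0$, since any such set can be written as $\mu K$.

\subsection{Lower Bounds}

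The first lower bound shows that Theorem~\ref{thm:plain}(i) is sharp. In particular, no choice of scale gives the plain hinge loss the guarantee of Theorem~\ref{thm:leaky}.

\begin{theorem}[The Exponent $2/3$ Is Sharp]\label{thm:sharp}
Let $f=\sign$. For all integers $d\ge1$ and $m\ge Cd$, there are a dimension $n$, a symmetric convex body $K\subset B_2^n$ and a unit vector $x_0\in K$ with $d_0(K-x_0)\le Cd$ and the following property. For every $\mu\ge1$, with probability at least $\frac12$, the program \eqref{eq:H} has a minimizer with $\err(\hat x)\ge c(d/m)^{2/3}$.
\end{theorem}

The second one applies to all estimators, in the two noise models studied in \cite{GS20}. \emph{Additive Gaussian noise} of level $\sigma\ge0$ means $f(s)=\sign(s+\sigma\xi)$ with $\xi\sim\mathcal N(0,1)$. \emph{Random bit flips} mean $f(s)=\xi\sign(s)$, where $\xi$ is a random sign with $\Prob(\xi=1)=p>\frac12$.

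\begin{theorem}[Minimax Lower Bound]\label{thm:fano}
Let $t\le1/32$. Let $\mathcal P\subset\Sph^{n-1}$ consist of at least two points, with mutual distances larger than $2t$, all within distance $8t$ of a unit vector $x_*$. Suppose that, for each $x_0\in\mathcal P$, a given estimator is within distance $t$ of $x_0$ with probability at least $\frac23$. Then
\[
m\ge c\,\frac{(1+\sigma)(\sigma+t)}{t^2}\log|\mathcal P|\qquad\text{or}\qquad m\ge\frac{c\log|\mathcal P|}{(2p-1)^2\,t},
\]
for additive Gaussian noise or random bit flips, respectively.
\end{theorem}

\section{Examples and Applications}\label{sec:appl}

\subsection{Sparse Recovery by Linear Programming}

In this section, \eqref{eq:N} and \eqref{eq:N0} use the $\ell^1$-norm, and $\gamma=t/(4000\sqrt s)$. Neither program needs to know $\|x_0\|_1$. Let $e_s(x_0)$ denote the $\ell^1$-distance from $x_0$ to the set of $s$-sparse vectors.

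\begin{corollary}[Compressible Signals]\label{cor:sparse}
Let $t\in(0,1]$ and $e_s(x_0)\le t\sqrt s$. Then both parts of Theorem~\ref{thm:norm} hold with $D_t(\cdot)$ replaced by $\max\{s\log(en/s),\log(1/\eta)\}$. In particular, for every fixed $x_0\in\Sph^{n-1}$ and noiseless measurements, with probability at least $1-\eta$ every minimizer of \eqref{eq:N0} satisfies
\[
\err(\hat x)\lesssim\min_{1\le s\le n}\Big(\frac{e_s(x_0)}{\sqrt s}+\frac{s\log(en/s)+\log(1/\eta)}{m}\Big).
\]
\end{corollary}

Robustness to adversarial flips also yields a guarantee for all sparse signals at once. It costs an additional logarithm, which is unavoidable.

\begin{theorem}[Uniform Recovery]\label{thm:unif}
Let $3\le s\le n$ and $0<t\le c$, and let $A$ be the matrix with rows $a_i$.
\begin{enumerate}
\item[(i)] Assume that $m\gtrsim t^{-1}\max\{s\log(\frac{en}{st}),\log(1/\eta)\}$ and $\beta\sqrt{\log(e/\beta)}\le ct$. With probability at least $1-\eta$, the following holds for all $s$-sparse unit vectors $x_0$ and $y=\sign(Ax_0)$. Every minimizer of \eqref{eq:N0}, and every minimizer of \eqref{eq:N} for any $\beta$-corruption of $y$, satisfies $\err(\hat x)\le3t$.
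\item[(ii)] Suppose that, with probability at least $\frac23$, some decoder recovers all $s$-sparse unit vectors $x_0$ to accuracy $t$ from $(A,\sign(Ax_0))$. Then $m\ge c\,t^{-1}s\log(\frac{en}{st})$.
\end{enumerate}
\end{theorem}

\subsection{Noisy Quantization Models}

For additive Gaussian noise we have $\lambda^2=2/(\pi(1+\sigma^2))$ and $q=\pi^{-1}\arctan\sigma$. Hence
\begin{equation}\label{eq:probit}
\lambda^{-2}(q+t)\asymp(1+\sigma)(\sigma+t),
\end{equation}
and \eqref{eq:main} matches Theorem~\ref{thm:fano} for all $\sigma\ge0$.

\begin{corollary}[Additive Gaussian Noise]\label{cor:minimax}
Let $n\ge2$, $t\le1/32$ and $\sigma\ge0$. Consider either the class of $s$-sparse unit vectors with $2\le s\le n$, or the class $RB_1^n\cap\Sph^{n-1}$ with $R\ge2$. In the second case put $s=\min\{n,\lceil R^2/t^2\rceil\}$. The least $m$ for which some estimator has accuracy $t$ with probability at least $\frac23$ for each signal in the class is of order
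\[
\frac{(1+\sigma)(\sigma+t)}{t^2}\,s\log\frac{en}{s}.
\]
This order is attained by the linear program \eqref{eq:N}.
\end{corollary}

For random bit flips with fixed $p<1$, Theorem~\ref{thm:leaky} gives $t^{-2}$, while the lower bound is of order $t^{-1}$. The gap closes if \eqref{eq:L} is iterated by means of the rejection sampling technique of \cite{DKS18}.

\begin{proposition}[Random Bit Flips]\label{prop:flips}
Let $K\ni x_0$ be compact and convex, $t\le\frac14$, and $m\gtrsim(2p-1)^{-2}t^{-1}D_t(K)$. Then $O(\log(1/t))$ programs of the form \eqref{eq:L}, run on disjoint subsamples, recover $x_0$ to accuracy $t$ with probability at least $1-\eta$.
\end{proposition}

\section{Related Literature}\label{sec:lit}

\subsection{Signal Processing and Compressed Sensing}

The closest work is \cite{GS20}. From it we take the model, the splitting of the excess risk into a linear and a non-negative part, and the localization on cylinders. The rate $m^{-1/2}$ obtained there is optimal at a fixed level of Gaussian noise. Our gains in the rate concern weak or absent noise.

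The program \eqref{eq:N0} and its normalization are due to Plan and Vershynin \cite{PV13a}. They proved the uniform rate $(s/m)^{1/5}$, up to logarithms, on the larger class $\sqrt sB_1^n\cap\Sph^{n-1}$. Linear and square losses were analyzed in \cite{PV13b,PV16}, and models and algorithms for the pinball loss were developed in \cite{HSYS18}. Jung, Maly, Palzer and Stollenwerk \cite{JMPS21} analyzed the margin-zero hinge loss for dithered measurements, where no normalization is needed. The principle that accuracy $t$ is decided by a fraction of order $t$ of the measurements appears there and in the tessellation results \cite{OR15,DM21}.

Jacques et al.\ \cite{JLBB13} proved the uniform lower bound $s/m$ for arbitrary matrices and matched it up to a logarithm with an intractable decoder. Theorem~\ref{thm:unif} identifies the correct logarithm for Gaussian matrices and attains it by linear programming. Normalized binary iterative hard thresholding and related projected gradient methods reach $s/m$ with further logarithmic factors \cite{FJPY22,MM24a,CY24}. These results have been extended to adversarial flips, with the same term $\beta\sqrt{\log(1/\beta)}$ \cite{MM24b}, to logistic and probit noise \cite{MM25}, and to compressible signals \cite{CM26}. Some of them are broader than ours in other respects: \cite{CY24,CM26} are uniform over non-sparse signals, and \cite{CY24} covers multi-bit quantizers.

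For $\ell^1$-balls, Chen, Mazumdar and Yuan \cite{CMY26} showed that the uniform rate $m^{-1/3}$ is optimal up to logarithms, for sub-Gaussian matrices. Corollary~\ref{cor:minimax} is restricted to Gaussian matrices, but it determines the fixed-signal rate up to constants and includes noise.

\subsection{Statistical Learning Theory}

The maximum $\ell^1$-margin classifier has the rate $m^{-1/3}$ up to logarithms \cite{CKLG22}, even for exactly sparse signals \cite{SDY22}. Corollary~\ref{cor:sparse} shows that normalizing the average margin, instead of the smallest one, restores adaptivity to sparsity.

For unstructured halfspaces the rate $n/m$ is known without logarithms \cite{BL13}. The optimal PAC learner of \cite{Han16} also removes the oversampling logarithm for sparse halfspaces in the noiseless case, but it is not known to be efficient there. The rate $\sqrt{\sigma n/m}$ for unstructured logistic and probit regression with small noise was established in \cite{KG24,HM24,CLM24}. Theorem~\ref{thm:fano} is an application of Fano's method in the same spirit as the lower bound of \cite{HM24}. The localization in two norms in the proof of Theorem~\ref{thm:norm} follows Lecu\'e and Mendelson \cite{LM18}.

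\section{Conclusion and Outlook}\label{sec:concl}

The plain hinge loss converges faster than previously known, but it is not optimal. A linear term or a linear constraint makes it optimal. Several issues remain open.
\begin{itemize}
\item \emph{Other signal sets.} Our upper bounds involve Gaussian widths and our minimax bounds involve packing numbers. These agree in the examples above. We do not claim minimax optimality for every convex set.
\item \emph{Other noise models.} The optimal rate for random bit flips at a constant level is reached here only by a sequence of programs. We also do not know whether the factor $\sqrt{\log(e/\beta)}$ is necessary for \eqref{eq:L}.
\item \emph{Tuning.} Only \eqref{eq:N0} is parameter-free. In particular, the scale in Theorem~\ref{thm:plain}(i) may depend on $x_0$ when $K\not\subset B_2^n$.
\item \emph{Non-Gaussian measurements.} All proofs use the independence of orthogonal Gaussian components.
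\end{itemize}

\section{Proofs of the Main Results}\label{sec:proofs}

All upper bounds use the same consequence of convexity: on the segment from a feasible point to a minimizer, the objective never exceeds its initial value. It therefore suffices to show that the objective is larger than at $x_0$ on the boundary of a suitable neighborhood of $x_0$.

Write
\[
y_ia_i=X_ix_0+z_i,\qquad X_i=y_i\ip{a_i}{x_0},\quad z_i=y_iPa_i.
\]
The vector $Pa_i$ is symmetric and independent of $(y_i,\ip{a_i}{x_0})$. Hence the $z_i$ are independent standard Gaussian vectors in $x_0^\perp$, and they are independent of $X_1,\dots,X_m$. By conditioning, we may treat any index set defined through the $X_i$ as fixed. Note also that $|X_i|$ is distributed as $|g|$ for every quantizer.

For a margin $\tau\ge0$, let $H_\tau(x)=\frac1m\sum_i[\tau-y_i\ip{a_i}{x}]_+$. A vector $\hat x$ solves \eqref{eq:H} if and only if $\hat x/\mu$ minimizes $H_{1/\mu}$ on $K$. Put
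\[
J=\{i:X_i\le\tau\},\qquad b=\frac1m\sum_{i\in J}X_i,\qquad G=\frac1m\sum_{i\in J}z_i,
\]
and let $\chi_i=1$ for $i\in J$ and $\chi_i=-1$ otherwise. Applying $[s]_+=s+[-s]_+$ to the terms with $i\in J$ gives the exact identity
\begin{equation}\label{eq:decomp}
\mathcal E(h):=H_\tau(x_0+h)-H_\tau(x_0)=-b\theta-\ip{G}{v}+Q(h),
\end{equation}
where
\[
Q(h)=\frac1m\sum_{i=1}^m\big[\chi_i(\theta X_i+\ip{z_i}{v})-|X_i-\tau|\big]_+\ge0.
\]
We will bound $Q$ from below using only the indices with $X_i$ close to $\tau$. The fluctuations then scale with the number of indices involved, rather than with $m$.

We call an event \emph{likely} if it has probability at least $1-C\eta$. It suffices to show that our conclusions are likely, because replacing $\eta$ by $\eta/C$ only changes constants. Throughout, $u=\sqrt{2\log(2/\eta)}$.

\subsection{Tools From Empirical Process Theory}

\begin{lemma}\label{lem:tools}
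Let $g_1,\dots,g_k$ be independent standard Gaussian vectors in a Euclidean space. Let $V\ni0$ be a subset of the ball of radius $t$, and put $W=w(V)+tu$. Each of the following holds with probability at least $1-\eta$, simultaneously for all $v\in V$:
\begin{enumerate}
\item[(a)] $\big|\sum_i\ip{g_i}{v}\big|\le\sqrt k\,W$;
\item[(b)] $\sum_i[\ip{g_i}{v}]_+\ge k\|v\|_2/\sqrt{2\pi}-2\sqrt k\,W$;
\item[(c)] $\sum_{i\in S}|\ip{g_i}{v}|\le\sqrt{\beta k}\,W+2tk\beta\sqrt{\log(e/\beta)}$ for all $S$ with $|S|\le\beta k$, where $\beta\in(0,1]$ is fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gaussian concentration, a $\Lambda$-Lipschitz function of a standard Gaussian vector exceeds its mean by $\Lambda u$ with probability at most $e^{-u^2/2}$. The functions $\sup_v\pm\sum_i\ip{g_i}{v}$ are $t\sqrt k$-Lipschitz and have mean $\sqrt k\,w(V)$. This gives (a).

The function $\sup_v\sum_i\big(\|v\|_2/\sqrt{2\pi}-[\ip{g_i}{v}]_+\big)$ is also $t\sqrt k$-Lipschitz, and its summands are centered. By symmetrization and the contraction principle \cite[Lem.~6.3 and (4.20)]{LT91}, its mean is at most $2\sqrt k\,w(V)$. This gives (b).

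For (c), we may assume $j=\lfloor\beta k\rfloor\ge1$. There are at most $(2ek/j)^j$ signed subsets of size $j$. Apply (a) to each of them, with $u+\sqrt{2j\log(2ek/j)}$ in place of $u$, and take a union bound. The resulting estimate $\sqrt j\,W+tj\sqrt{2\log(2ek/j)}$ increases with $j$, so it is at most the stated one.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:leaky} and~\ref{thm:norm} (Optimal Recovery)}

Let $\ell(x)=\frac1m\sum_iy_i\ip{a_i}{x}$. Let $\tilde\ell$ and $\tilde H$ denote $\ell$ and $H_0$ with $\tilde y$ in place of $y$. Put $\eps=10^{-5}$ and $\nu=\sqrt{q+t}$, so that $t\le\nu\le\sqrt2$.

\begin{proposition}\label{prop:zero}
Let $t\in(0,1]$ and $0\in T\subset tB_2^n$. Assume \eqref{eq:main} with $D_t(K)$ replaced by $\max\{t^{-2}w(T)^2,\log(1/\eta)\}$. Then the following is likely. There are numbers $\bar\lambda\ge\lambda/2$ and $\bar H\in[0,2\nu]$ such that, for every $\beta$-corruption and every $h\in T$, we have $\tilde\ell(x_0)>0$ and
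\begin{align}
|\tilde\ell(h)-\bar\lambda\theta|&\le\eps\lambda t^2/\nu,\label{eq:lin}\\
\tilde H(x_0+h)-\tilde H(x_0)&\ge\bar H\theta-\eps t^2+100\eps t^2\,\one\{\|v\|_2\ge t/2\}.\label{eq:curv}
\end{align}
\end{proposition}

\begin{proof}
Add the point $tx_0$ to $T$, which increases $w(T)$ by at most $t$. Put $W=w(T)+tu$ and recall that $w(PT)\le w(T)$. For any given small constant $\eps'>0$, a suitable choice of the constants in \eqref{eq:main} ensures that
\begin{equation}\label{eq:W}
W/\sqrt m\le\eps'\lambda t^2/\nu,\qquad\beta\sqrt{\log(e/\beta)}\le\eps'\lambda t,\qquad\min\{t,\lambda^2\}\,m\gtrsim\log(1/\eta).
\end{equation}

We use \eqref{eq:decomp} with $\tau=0$. Put $\bar\lambda=\frac1m\sum_iX_i$, $\bar H=-b$ and $I=\{i:|X_i|\le t/20\}$. Each index belongs to $I$ with probability between $0.039t$ and $0.04t$, and to $J$ with probability $q\le\nu^2$. By the inequalities of Chernoff, Hoeffding and Bernstein, it is likely that
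\[
tm/50\le|I|\le tm,\qquad|J|\le2\nu^2m,\qquad\bar\lambda\ge\lambda/2,\qquad\sum_iX_i^2\le2m.
\]
The Cauchy--Schwarz inequality then gives $0\le\bar H\le2\nu$.

Condition on the $X_i$. By Lemma~\ref{lem:tools}(a) and \eqref{eq:W}, it is likely that for all $h\in T$,
\[
|\ell(h)-\bar\lambda\theta|=\Big|\frac1m\sum_i\ip{z_i}{v}\Big|\le\frac{\eps'\lambda t^2}{\nu},\qquad|\ip{G}{v}|\le\frac{\sqrt{|J|}}{m}W\le2\eps't^2.
\]
Since $|\theta|\le1$, each summand of $Q(h)$ with $i\in I$ is at least $[\ip{\chi_iz_i}{v}]_+-t/10$. By Lemma~\ref{lem:tools}(b), it is likely that every $h\in T$ with $\|v\|_2\ge t/2$ satisfies
\[
Q(h)\ge\frac{|I|}{m}\Big(\frac{t}{2\sqrt{2\pi}}-\frac t{10}\Big)-\frac{2\sqrt{|I|}}{m}W\ge100\eps t^2-2\eps't^2.
\]
For the remaining $h$ we use $Q(h)\ge0$.

It remains to include the corruption. The identity $[-s]_+=(|s|-s)/2$ shows that $\tilde H=H_0-(\tilde\ell-\ell)/2$. Apply Lemma~\ref{lem:tools}(c) to the $a_i$. As $\beta\le t\le\nu^2$, it is likely that for all $\beta$-corruptions and all $h\in T$,
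\[
|\tilde\ell(h)-\ell(h)|\le2\sqrt{\beta/m}\,W+4t\beta\sqrt{\log(e/\beta)}\le6\eps'\lambda t^2.
\]
With $\eps'=\eps/20$, these estimates give \eqref{eq:lin} and \eqref{eq:curv}. Taking $h=tx_0$ in \eqref{eq:lin} gives $\tilde\ell(x_0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaky}]
Apply Proposition~\ref{prop:zero} to $T=((K\cap B_2^n)-x_0)\cap tB_2^n$. Let $h\in T$ with $\|h\|_2=t$. Then $\theta\le0$, because $x_0+h\in B_2^n$. Moreover, $\kappa\bar\lambda-\bar H\ge3\nu-2\nu=\nu$. So from $x_0$ to $x_0+h$, the objective $\tilde H-\kappa\tilde\ell$ increases by at least
\[
\nu|\theta|-7\eps t^2+100\eps t^2\,\one\{\|v\|_2\ge t/2\}.
\]
This is positive if $\|v\|_2\ge t/2$. Otherwise $|\theta|\ge t/2$ and $\nu|\theta|\ge t^2/2$, so it is positive again. By convexity, every minimizer lies within distance $t$ of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
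In case (ii), put $\delta=\beta=0$. Apply Proposition~\ref{prop:zero} to $T=(K_\delta-x_0)\cap tB_2^n$. If $h\in T$ and $\tilde\ell(h)=0$, then \eqref{eq:lin} gives $|\theta|\le2\eps t^2/\nu\le2\eps t$. Hence \eqref{eq:curv} yields
\begin{equation}\label{eq:slice}
\tilde H(x_0+h)-\tilde H(x_0)\ge-5\eps t^2+100\eps t^2\,\one\{\|h\|_2=t\}.
\end{equation}
Put $x=\tilde\ell(x_0)\hat x$. By positive homogeneity, $x$ solves the same program with the normalization $\tilde\ell(x)=\tilde\ell(x_0)$, for which $x_0$ is feasible. It suffices to show that $\|x-x_0\|_2\le t$. Suppose that this fails.

(i) The segment $[x_0,x]$ then contains a point $x_0+h$ with $h\in T$ and $\tilde\ell(h)=0$ such that either $\|h\|_2=t$ or $\|x_0+h\|=\|x_0\|+\delta$. Note that $\gamma\delta=50\eps t^2$. In the first case, \eqref{eq:slice} and $\delta\ge\delta_t$ show that the objective has increased by at least $95\eps t^2-\gamma\delta>0$. In the second case it has increased by at least $\gamma\delta-5\eps t^2>0$. Both contradict convexity.

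(ii) The segment $[x_0,x]$ lies in $K_0$, and $H_0$ vanishes on it. Its point at distance $t$ from $x_0$ contradicts \eqref{eq:slice}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:plain} and~\ref{thm:noisy} (Plain Hinge Loss)}

Let $\tau=1/\mu$, and put
\[
\bar\tau=\min\{\tau,1\},\qquad\rho=e^{-\tau^2/2},\qquad N(h)=\|v\|_2+\tau|\theta|.
\]

\begin{proposition}\label{prop:pos}
Assume \eqref{eq:C2} and $\Prob(X\le\tau)\le2\tau$. Let $0<\zeta\le\frac12\min\{\tau,1/\tau\}$ and $\rho\zeta m\gtrsim\log(1/\eta)$. Let $T\ni0$ satisfy $PT\subset tB_2^n$, and put $W=w(PT)+tu$. Then it is likely that for all $h\in T$,
\[
\mathcal E(h)\ge-b\theta+c\rho\zeta\,[N(h)-12\zeta]_+-C\sqrt{\bar\tau/m}\;W.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:C2}, the density of $X$ on $(0,\infty)$ is at least the standard Gaussian density. It is therefore at least $c\rho$ on $[\tau-\zeta,\tau+\zeta]$. By Chernoff's inequality, it is likely that $|J|\le4\bar\tau m$ and that there are sets
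\[
I_-\subset\{i:\tau-\zeta\le X_i\le\tau\},\qquad I_+\subset\{i:\tau<X_i\le\tau+\zeta\}
\]
of a common size $k\asymp\rho\zeta m$. We choose them as functions of the $X_i$ and condition on these.

Keeping only the indices in $I_-$ and using Lemma~\ref{lem:tools}(b), we obtain
\[
mQ(h)\ge k\big(\|v\|_2/3-\tau|\theta|-\zeta\big)-2\sqrt k\,W.
\]
Alternatively, keep the indices in $I_-$ if $\theta\ge0$, and those in $I_+$ if $\theta<0$. For these, $\chi_i\theta X_i\ge\tau|\theta|/2$. Dropping the positive parts and using Lemma~\ref{lem:tools}(a), we obtain
\[
mQ(h)\ge k\big(\tau|\theta|/2-\zeta\big)-\sqrt k\,W.
\]
Averaging the two bounds with weights $\frac14$ and $\frac34$ gives $mQ(h)\ge\frac k{12}(N(h)-12\zeta)-2\sqrt k\,W$. In addition $Q(h)\ge0$, and $|\ip{G}{v}|\le\sqrt{|J|}\,W/m$ by Lemma~\ref{lem:tools}(a). Since $k\lesssim\bar\tau m$, the claim follows from \eqref{eq:decomp}.
\end{proof}

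\begin{proof}[Proof of Theorem~\ref{thm:plain}]
In case (i), let $D=D_t(K)$. In case (ii), let $D$ be the maximum in the hypothesis and redefine $r=1$. In both cases $\tau=t/(L\sqrt r)\in[t/L,1]$ and $m\gtrsim D/(t\sqrt r)$. Consider
\[
T=\{h\in K-x_0:\ -r/2\le\theta\le1,\ \|v\|_2\le t\}.
\]
By the definition of $r$, we have $\theta\le r$ on $T$.

\emph{Step 1: $w(PT)\lesssim t\sqrt D$.} In case (ii), we have $w(PT)\le t\sqrt n$. Since $T\subset2B_2^n$, we also have $w(PT)\le2\sqrt{d_1(K-x_0)}$.

In case (i), let $S=(K-x_0)\cap tB_2^n$ and $h\in T$. There are three possibilities.
\begin{itemize}
\item If $\theta\ge0$, then $v/(1+\theta)$ is a convex combination of $h$ and $-x_0$. As $0\in K$ and $\theta\le1$, we get $v/2\in S$.
\item If $\theta<0$ and $r=t$, then $h/2\in S$.
\item If $\theta<0$ and $r>t$, then $r\le r_0$. So there is a fixed vector $h_*=rx_0+v_*\in K-x_0$ with $v_*\perp x_0$ and $\|v_*\|_2\le t$. With $\alpha=|\theta|/r\le\frac12$, we get $(v+\alpha v_*)/2=(h+\alpha h_*)/2\in S$.
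\end{itemize}
Thus $PT\subset2PS-[0,1]\,v_*$, where $v_*=0$ if $r=t$. It follows that $w(PT)\le2w(S)+t\lesssim t\sqrt D$.

\emph{Step 2: the side and the base of $T$.} Here $X_i=|\ip{a_i}{x_0}|$ and $\rho\asymp1$. Counting the $X_i$ in $[0,\tau]$ and in $[\tau/2,\tau]$ shows that $b\asymp\tau^2$ is likely. Then $br\asymp t^2/L^2$, with constants independent of $L$.

Apply Proposition~\ref{prop:pos} with $\zeta=t/(24L)$. By Step 1, its last term is at most $\eps't^2$. Once $L$ is fixed, $\eps'$ can be made arbitrarily small by enlarging the constant in the condition on $m$. For $h\in T$ we obtain
\[
\mathcal E(h)\ge\Big(\frac cL-\frac C{L^2}-\eps'\Big)t^2\quad\text{if }\|v\|_2=t,\qquad\quad
\mathcal E(h)\ge\Big(\frac c{L^2}-\eps'\Big)t^2\quad\text{if }\theta=-\frac r2.
\]
Both bounds are positive if we first choose $L$ large and then $\eps'$ small.

\emph{Step 3: conclusion.} Let $\hat x=\mu(x_0+h)$ be a minimizer. Then $\mathcal E\le0$ on the segment $[0,h]$. By Step 2, this segment can leave $T$ only through the face $\theta=1$. Hence $\theta\ge-\frac12$ and $\|v\|_2\le t\max\{1,\theta\}\le2t(1+\theta)$, which gives $\err(\hat x)\le2t$.
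\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
The derivative of $s\mapsto\E[1-sX]_+$ is $-\E X\one\{X\le1/s\}$. The function $\tau\mapsto\E X\one\{X\le\tau\}$ is continuous on $[0,\infty)$, and it is strictly increasing by \eqref{eq:C2}. It is negative at $0$ because $q>0$, and it tends to $\lambda>0$. So $\mu$ exists and is unique, and $Y=X\one\{X\le\tau\}$ has mean zero for $\tau=1/\mu$. Consequently,
\[
\lambda=\E X\one\{X>\tau\}\le\rho,\qquad\E|Y|=2\,\E X\one\{0\le X\le\tau\}\le\tau^2.
\]
In particular, $\Prob(X\le\tau)\le\Prob(|X|\le\tau)+\E|Y|/\tau\le2\tau$.

Apply Proposition~\ref{prop:pos} with $\zeta=t/24$ and $T=\{h\in K-x_0:N(h)\le t\}$. Since $T\subset(1+\mu)tB_2^n$, we have $W\lesssim(1+\mu)t\sqrt{D_t(K)}$. Next, $\E|Y|^j\le(\E|Y|\cdot\E|g|^{2j-1})^{1/2}\le\bar\tau\,C^jj!$ for $j\ge2$, and $\bar\tau m\gtrsim u^2$. By Bernstein's inequality, $|b|\lesssim u\sqrt{\bar\tau/m}$ is therefore likely. Using $|\theta|\le\mu t$ and $\bar\tau(1+\mu)\le2$, we conclude that
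\[
\mathcal E(h)\ge c\lambda t^2-Ct\sqrt{(1+\mu)D_t(K)/m}>0
\]
for all $h\in T$ with $N(h)=t$. So every minimizer $\mu(x_0+h)$ has $\|v\|_2\le t$ and $|\theta|\le\mu t\le\frac12$, and its error is at most $2t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp} (Sharpness of the Exponent)}

Let $\omega=(d/m)^{1/3}$, which is small by assumption. Take an orthogonal decomposition $\R^n=\R x_0\oplus F\oplus E$ with $\dim F=d$ and $\dim E=k=\lceil C_1\omega m\rceil$. Subscripts $E$ and $F$ denote components in these subspaces. Define
\[
K=\{x:\ \|x-x_E\|_2+\|x_E\|_2/\omega\le1\}\subset B_2^n.
\]
Every $h\in K-x_0$ satisfies
\begin{equation}\label{eq:cone}
\|v_E\|_2\le-\omega\theta.
\end{equation}
Hence $\sqrt{d_0(K-x_0)}\le\sqrt{d+1}+\omega\sqrt k\lesssim\sqrt d$. We minimize $H_\tau$ on $K$, where $\tau=1/\mu\le1$.

\emph{Case 1: $\tau\le\omega$.} Fix a unit vector $e\in F$, and define $\psi\in\R^m$ by $\psi_i=1-X_i/(4\omega)-\ip{z_i}{e}/4$. Suppose that there is $v\in E$ with $\|v\|_2\le\frac12$ and $\ip{z_i}{v}\ge\psi_i$ for all $i$. Then $x=\frac14x_0+\frac\omega4e+\omega v$ lies in $K$ and satisfies $y_i\ip{a_i}{x}\ge\omega\ge\tau$ for all $i$. So $H_\tau(x)=0$, and $x$ is a minimizer with $\err(x)\ge\omega/4$.

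Let $Z$ be the $m\times k$ Gaussian matrix with rows $(z_i)_E$. It is independent of $\psi$. By the minimax theorem, the desired $v$ exists provided that
\[
\|Z^\top p\|_2\ge2\ip{p}{\psi}\quad\text{for all }p\in U:=\{p\in\Sph^{m-1}:p\ge0,\ \ip{p}{\psi}\ge0\}.
\]
Put $M=\E_\xi\|[\xi+\psi]_+\|_2$, where $\xi$ is a standard Gaussian vector in $\R^m$. For $p\in U$ we have $\ip{\xi}{p}\le\ip{\xi+\psi}{p}\le\|[\xi+\psi]_+\|_2$, so $w(U)\le M$. By Jensen's inequality, also $\ip{p}{\psi}\le M$. Since $X_i\ge0$ has a density bounded by one, $\E M^2\le m\,\E[\xi_1+\psi_1]_+^2\lesssim\omega m$. Thus $M\lesssim\sqrt{\omega m}$ with probability at least $0.9$. Given $\psi$, Gordon's theorem \cite{Gor88} states that
\[
\inf_{p\in U}\|Z^\top p\|_2\ge\sqrt{k-1}-w(U)-3
\]
with probability at least $1-e^{-9/2}$. If $C_1$ is large, the right-hand side is at least $2M$. This settles Case 1.

\emph{Case 2: $\omega<\tau\le1$.} Since $\tau m\ge d/\omega^2$ is large, with probability at least $0.9$ we have
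\[
|J|\asymp\tau m,\qquad c\tau^2\le b\le1,\qquad\|G_F\|_2\gtrsim\sqrt{\tau d/m}\ge\omega^2,\qquad\|G_E\|_2\lesssim\sqrt{\tau\omega}.
\]
Put $\Gamma=[\|G_E\|_2-b/\omega]_+$. By these bounds, $\Gamma>0$ implies $\tau\le C_2\omega$ for a numerical constant $C_2\ge2$. Let $\alpha=c_1\omega^2$ with a small constant $c_1$, and let $t=\alpha/C_2$. By \eqref{eq:decomp} and \eqref{eq:cone}, every $h\in K-x_0$ with $\|v\|_2\le t$ satisfies
\begin{equation}\label{eq:near}
\mathcal E(h)\ge-t\Gamma-t\|G_F\|_2.
\end{equation}

We construct a better point. Let $e_F$ and $e_E$ be the unit vectors in the directions of $G_F$ and $G_E$. Put $t'=t\,\one\{\Gamma>0\}$ and
\[
h'=\theta'x_0+\alpha e_F+t'e_E,\qquad\theta'=-t'/\omega-\alpha^2.
\]
Then $|\theta'|\le\frac12$, so $\sqrt{(1+\theta')^2+\alpha^2}\le1+\theta'+\alpha^2$ and $x_0+h'\in K$. By \eqref{eq:decomp},
\begin{equation}\label{eq:better}
\mathcal E(h')\le-t\Gamma-\alpha\|G_F\|_2+\alpha^2+Q(h').
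\end{equation}
We have $\tau|\theta'|\le2\alpha$, and hence $|\theta'|X_i\le2\alpha+|X_i-\tau|/2$. Therefore
\[
Q(h')\le\frac1m\sum_i\big[\alpha V_i-|X_i-\tau|/2\big]_+,\qquad V_i=2+|\ip{z_i}{e_F}|+|\ip{z_i}{e_E}|.
\]

Condition on a set $J$ with $|J|\asymp\tau m$. The $V_i$ are then independent of the $X_i$. For $i\notin J$, the vector $z_i$ is independent of $G$. For $i\in J$, it equals $mG/|J|$ plus a centered Gaussian vector that is independent of $G$ and has covariance at most the identity. In both cases $\E[V_i^2\mid J]\lesssim1+(d+k)/|J|\lesssim1$. The conditional density of $X_i$ is at most $C/\tau$ for $i\in J$ and at most $C$ otherwise. So the bound on $Q(h')$ has conditional expectation at most $C\alpha^2$.

By Markov's inequality, with total probability at least $\frac12$ we also have $Q(h')\le C\alpha^2$. For small $c_1$, the right-hand side of \eqref{eq:better} is then strictly smaller than that of \eqref{eq:near}. So every minimizer $x$ of $H_\tau$ on $K$ satisfies $\err(x)\ge\|Px\|_2>t\asymp\omega^2$. \qed

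\subsection{Proof of Theorem~\ref{thm:fano} (Minimax Lower Bound)}

Let $x$ be uniform on $\mathcal P$, and let $\mathsf I=I(x;y\mid a)$ be the mutual information carried by one sample $(a,y)$. The estimator identifies $x$ with probability at least $\frac23$. With $\mathsf h$ denoting the binary entropy, Fano's inequality gives
\[
m\,\mathsf I\ge\log|\mathcal P|-\mathsf h(\tfrac13)-\tfrac13\log(|\mathcal P|-1)\ge c\log|\mathcal P|.
\]
It remains to bound $\mathsf I$. Put $g=\ip{a}{x_*}$ and $\varrho=8t\le\frac14$. We first treat additive Gaussian noise.

\emph{Case 1: $\sigma\le6\varrho$.} Given $x$ and $g$, the variable $\ip{a}{x}+\sigma\xi$ is Gaussian with mean $\ip{x}{x_*}g$ and variance at most $37\varrho^2$. Since $\ip{x}{x_*}\ge\frac12$, we get $\Prob(y\ne\sign g\mid g)\le e^{-cg^2/\varrho^2}$. Now $\mathsf I$ is at most the conditional entropy of $y$ given $g$, and $\mathsf h(s)\le2\sqrt s$. Hence $\mathsf I\le2\,\E e^{-cg^2/(2\varrho^2)}\lesssim t$, as required.

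\emph{Case 2: $\sigma>6\varrho$.} Put $s=g/\sigma$ and $\Delta=\ip{a}{x-x_*}/\sigma$, and let $\Phi$ be the standard Gaussian distribution function. We use the law of $y$ under $x_*$ as a reference and bound the Kullback--Leibler divergence by the $\chi^2$-divergence:
\[
\mathsf I\le\E\,\frac{(\Phi(s+\Delta)-\Phi(s))^2}{\Phi(s)\Phi(-s)}\lesssim\E\,\Delta^2e^{7\Delta^2-s^2/4}.
\]
The second step uses the mean value theorem, the bound $(s+\delta)^2\ge\frac78s^2-7\Delta^2$ for $|\delta|\le|\Delta|$, and $\Phi(s)\Phi(-s)\gtrsim e^{-5s^2/8}$.

Given $x$, write $\Delta=\vartheta s+\Delta'$. Here $|\vartheta|\le\varrho^2/2$, and $\Delta'$ is a centered Gaussian variable independent of $g$, with variance at most $\varrho^2/\sigma^2\le\frac1{36}$. Then $7\Delta^2\le s^2/8+14\Delta'^2$. Integrating over $\Delta'$ gives
\[
\mathsf I\lesssim\frac{\varrho^2}{\sigma^2}\,\E(1+g^2)e^{-g^2/(8\sigma^2)}\lesssim\frac{t^2}{\sigma(1+\sigma)},
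\]
as required.

Finally, a binary symmetric channel with flip probability $1-p$ contracts mutual information by the factor $(2p-1)^2$ \cite{AG76}. Case 1 with $\sigma=0$ therefore gives $\mathsf I\lesssim(2p-1)^2t$ for random bit flips. \qed

\subsection{Proofs for Section~\ref{sec:appl} (Applications)}

We use the standard estimate $w(\sqrt sB_1^n\cap B_2^n)^2\lesssim s\log(en/s)$ from \cite{PV13b}.

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $S$ index the $s$ largest entries of $x_0$ in absolute value, and let $\|h\|_2\le t$. Then $\|x_0+h\|_1\ge\|x_0\|_1-e_s(x_0)-\|h_S\|_1$. So $\delta=2t\sqrt s$ satisfies $\delta\ge\delta_t$, and it gives the stated $\gamma$. If also $x_0+h\in K_\delta$, then $\|h_{S^c}\|_1\le\delta+2e_s(x_0)+\|h_S\|_1$, and hence $\|h\|_1\le6t\sqrt s$. Therefore
\[
d_t(K_0-x_0)\le d_t(K_\delta-x_0)\lesssim s\log(en/s).
\]
For the last claim, take the best $s$ and let $t$ be a large constant times the right-hand side. If this exceeds one, there is nothing to prove.
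\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
The upper bound follows from \eqref{eq:probit} and Corollary~\ref{cor:sparse}, applied with $t/2$ and $\min\{4s,n\}$ in place of $t$ and $s$.

For the lower bound, let $k=\lceil(s-1)/200\rceil$. There is a $\frac12$-separated set $\mathcal U$ of $k$-sparse unit vectors in $\R^{n-1}$ with $|\mathcal U|\ge2$ and $\log|\mathcal U|\gtrsim k\log(e(n-1)/k)\gtrsim s\log(en/s)$. This follows from \cite[Lem.~10.12]{FR13} if $k\le(n-1)/8$, and from a volume argument on $\Sph^{k-1}$ otherwise. Put $\mathcal P=\{(\sqrt{1-25t^2},\,5tv):v\in\mathcal U\}$. Its elements are $s$-sparse. For the second class we have $k\le R^2/(100t^2)$, so their $\ell^1$-norms are at most $1+5t\sqrt k\le R$. Now apply Theorem~\ref{thm:fano} with $x_*=(1,0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(i)]
Take a $t^3$-net of the unit sphere of each $s$-dimensional coordinate subspace. Their union $\mathcal N$ can be chosen with $\log|\mathcal N|\lesssim s\log(\frac{en}{st})$. For an $s$-sparse unit vector $x_0$, let $x_1\in\mathcal N$ be a net point in the same subspace with $\|x_0-x_1\|_2\le t^3$.

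The signs of $\ip{a_i}{x_0}$ and $\ip{a_i}{x_1}$ can differ only if $|\ip{a_i}{x_0-x_1}|>t^2$ or $|\ip{a_i}{x_1}|\le t^2$. It is likely that $\|Ah\|_2\le2\sqrt m\|h\|_2$ for all $s$-sparse $h$ \cite[Ch.~9]{FR13}. The first alternative then occurs at most $4t^2m$ times. Let $\beta_1=c_1t/\sqrt{\log(1/t)}$ with a small constant $c_1$. For fixed $x_1$ and small $t$, the second alternative occurs more than $\beta_1m$ times with probability at most
\[
(et^2/\beta_1)^{\beta_1m}\le t^{\beta_1m/2}\le e^{-c_1tm/2}\le\eta/|\mathcal N|.
\]
So it is likely that, for all $x_0$, every $\beta$-corruption of $\sign(Ax_0)$ is a $(\beta+2\beta_1)$-corruption of $\sign(Ax_1)$. If $c$ and $c_1$ are small, the fraction $\beta+2\beta_1$ is admissible in \eqref{eq:main}. Apply Corollary~\ref{cor:sparse} to every $x_1\in\mathcal N$, with failure probability $\eta/|\mathcal N|$. This gives $\err(\hat x)\le2t+t^3$ for \eqref{eq:N}.

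For \eqref{eq:N0}, apply Proposition~\ref{prop:zero} in the same way, with $x_1$ as the signal and $T=tB_2^n\cap5t\sqrt sB_1^n$. The observed labels $\sign(Ax_0)$ play the role of $\tilde y$, and $\theta,v$ now refer to $x_1$. Put $x=\tilde\ell(x_0)\hat x$. Every point $x'$ of the segment $[x_0,x]$ satisfies
\[
\tilde H(x')=0,\qquad\tilde\ell(x')=\tilde\ell(x_0),\qquad\|x'\|_1\le\|x_0\|_1.
\]
Suppose that $h=x'-x_1$ has norm $t$ for such a point. Then $\|x'-x_0\|_1\le2\sqrt s\|x'-x_0\|_2\le4t\sqrt s$. So $h$ and $x_0-x_1$ both lie in $T$, and $\tilde\ell$ takes the same value on them. By \eqref{eq:lin}, $|\theta|\le t^3+4\eps t^2/\nu$, and in particular $\|v\|_2\ge t/2$. Now \eqref{eq:curv} gives $\tilde H(x')\ge91\eps t^2-2t^3>0$, a contradiction. Hence $\|x-x_0\|_2\le t+t^3$ and $\err(\hat x)\le3t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(ii)]
Corollary~\ref{cor:minimax} gives $m\ge ct^{-1}s\log(en/s)$. It remains to rule out $m\le c_1t^{-1}s\log(1/t)$ for a small constant $c_1$. Assume this inequality. We work in $\R^s=\R^k\times\R$ with $k=s-1$. Write $a_i=(a_i',\xi_i)$ and $\delta_i=2t|\xi_i|$.

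Call $p\in\Sph^{k-1}$ \emph{good} if $|\ip{a_i'}{p}|>\delta_i$ for all $i$. In that case the unit vectors $(p,\pm2t)/\sqrt{1+4t^2}$ have the same measurements and are more than $2t$ apart. So it suffices to show that a good $p$ exists with probability greater than $\frac13$. We use the second moment method.

Let $\pi_i=\Prob(|g|>\delta_i\mid\delta_i)$, so that $\log(1/\pi_i)\lesssim\delta_i+\delta_i^2$. For small $t$, Markov's inequality shows that with probability at least $0.9$,
\[
S_1:=\sum_i\delta_i^2/\pi_i^2\le Cmt^2,\qquad S_2:=\sum_i\log(1/\pi_i)\le Cmt.
\]
Condition on such $\delta_i$. Let $V$ be the normalized surface measure of the good set. Then $\E V=\prod_i\pi_i$.

Let $g,g'$ be standard Gaussian with correlation $\varrho\in[0,1)$ and joint density $\varphi_\varrho$. Plackett's identity $\partial_\varrho\varphi_\varrho=\partial_1\partial_2\varphi_\varrho$ gives
\[
\frac{d}{d\varrho}\Prob(|g|>\delta,\ |g'|>\delta)=\frac{e^{-\delta^2/(1+\varrho)}-e^{-\delta^2/(1-\varrho)}}{\pi\sqrt{1-\varrho^2}}\le\frac{\delta^2\varrho}{(1-\varrho^2)^{3/2}}.
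\]
For $\delta=\delta_i$, this probability is therefore at most $\pi_i^2+\delta_i^2\varrho^2/\sqrt{1-\varrho^2}$. It is even in $\varrho$, and it is also at most $\pi_i$. Now let $\varrho$ be the inner product of two independent uniform points of $\Sph^{k-1}$. Then
\[
\frac{\E V^2}{(\E V)^2}\le e^{S_2}\,\Prob(1-\varrho^2\le t)+\E\exp\big(S_1\varrho^2/\sqrt t\big).
\]

The variable $1-\varrho^2$ has the Beta$(\frac{k-1}2,\frac12)$ distribution. Its density is $x^{(k-3)/2}$ times an increasing function, so $\Prob(1-\varrho^2\le t)\le t^{(k-1)/2}$. Since $k-1\ge s/3$, the first term is at most $t^{1/4}$ for small $c_1$. For the second term, note that $S_1/\sqrt t\le Cc_1k$. Moreover, $\E e^{\alpha k\varrho^2}\le\E e^{\alpha g^2}=(1-2\alpha)^{-1/2}$ for $0\le\alpha<\frac12$, by Jensen's inequality in polar coordinates.

Thus $\E V^2\le\frac32(\E V)^2$ if $t$ and $c_1$ are small. By the Cauchy--Schwarz inequality, a good point exists with probability at least $0.9\cdot\frac23>\frac13$.
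\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flips}]
Here $\lambda=(2p-1)\sqrt{2/\pi}$. Theorem~\ref{thm:leaky} at accuracy $\frac14$ provides a unit vector within distance $\frac12$ of $x_0$. Given a unit vector $x_1$ with $\|x_1-x_0\|_2\le\varrho$, where $t<\varrho\le\frac12$, we show how to halve the error using fresh samples.

Let $S=I_n-(1-\varrho)x_1x_1^\top$. Keep a sample with probability $\exp(-(\varrho^{-2}-1)\ip{a_i}{x_1}^2/2)$. The overall acceptance probability is $\varrho$. For the accepted samples, $S^{-1}a_i$ is standard Gaussian, and $y_i$ follows the same bit flip model with the signal $x_0'=Sx_0/\|Sx_0\|_2$. We have $\varrho/2\le\|Sx_0\|_2\le2\varrho$ and $\ip{x_0'}{x_1}\ge\frac14$. So $x_0'$ lies in the known convex set
\[
K'=\operatorname{conv}\Big(\{0\}\cup\tfrac2\varrho S\big(K\cap(x_1+\varrho B_2^n)\big)\Big)\subset\tfrac2\varrho\Big([0,1]\,Sx_0+S\big((K-x_0)\cap2\varrho B_2^n\big)\Big).
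\]
Since $S$ is a contraction, $w(K')\le4+4\sqrt{d_t(K-x_0)}$.

Apply Theorem~\ref{thm:leaky} to $K'$, with a small constant accuracy $c_1$ and failure probability $\eta t/\varrho$. By Chernoff's inequality, this uses $O\big(\varrho^{-1}\lambda^{-2}(D_t(K)+\log(\varrho/t))\big)$ fresh samples. It returns $x'$ with $\|x'-x_0'\|_2\le c_1$. The map $x\mapsto\varrho S^{-1}x/\ip{x}{x_1}$ sends $x_0'$ to $x_0/\ip{x_0}{x_1}$ and is $C\varrho$-Lipschitz near $x_0'$. For small $c_1$, the normalized image of $x'$ is therefore within distance $\varrho/2$ of $x_0$. Summing the sample sizes and the failure probabilities over the dyadic $\varrho\in(t,\frac12]$ completes the proof.
\end{proof}

\end{document}
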